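\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{stassumption}[thm]{Standing Assumption}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\splice}{\mathbin{\#}}

\numberwithin{equation}{section}

\title[Torsion growth by splicing covers]{Homological torsion growth in graphs of free groups by splicing covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

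\begin{abstract}
Ascari and Fruchter proved that a hyperbolic graph of virtually free groups with virtually cyclic edge groups, unless it is virtually a free product of free and surface groups, has an exhausting chain of finite-index subgroups along which the $p$-torsion of the abelianization grows exponentially for every prime $p$. We give a short proof. It uses one operation, which joins two finite covers along an annulus and loses at most four cyclic summands of $p$-torsion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of a theorem of Ascari and Fruchter \cite{AF2} about torsion in the abelianizations of finite-index subgroups of graphs of free groups. \par \smallskip

Interest in such questions comes largely from conjectures of Bergeron--Venkatesh \cite{BV} and L\"uck \cite{Luck}, according to which torsion in first homology should grow exponentially in exhausting towers of regular covers of a closed hyperbolic $3$-manifold. More is known when the covers are allowed to be irregular. Liu \cite[Theorem 1.3]{Liu} built an exhausting tower with exponential torsion growth over every such manifold, using non-orientable surfaces to produce $2$-torsion. For graphs of free groups, Ascari and Fruchter first showed that every finite abelian group occurs in the homology of some finite cover \cite{AF1}, and then built a single tower that works for all primes. Write $\Tor_p(M)$ for the $p$-primary part of a finitely generated abelian group $M$.

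\begin{mainthm}[{\cite{AF2}}]
Suppose that the hyperbolic group $G$ is the fundamental group of a graph of virtually free groups with virtually cyclic edge groups, and that $G$ is not virtually a free product of free and surface groups. Then $G$ has finite-index subgroups $G_1\ge G_2\ge\cdots$ with trivial intersection such that
\[
\liminf_{n\to\infty}\frac{\log\abs{\Tor_p(G_n^{\ab})}}{[G:G_n]}>0\qquad\text{for every prime }p.
\]
\end{mainthm}

\begin{rmk*}
It is left open in \cite{AF2} whether these limits can have a positive lower bound independent of $p$. They cannot, for any chain; see Remark \ref{rmk:uniform}.
\end{rmk*}

Our proof starts from the same two earlier theorems as the original one: subgroup separability, and the existence of torsion in some finite cover. We quote them in Section \ref{sec:prelim}. Neither gives any bound on the index of the subgroups it provides. No result of \cite{AF2} is used.

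\subsection*{Proof strategy}
Let $r_p$ be the number of cyclic summands of $p$-power order in first homology. Two finite covers that contain non-separating annuli of the same degree can be cut along them and reglued crosswise. The result $Y_1\splice Y_2$ is again a connected cover, and the quantity $s_p=r_p-4$ is superadditive under this operation. If $X$ is the current stage of the tower, the next stage is
\[
Y\splice\big(Z\splice\underbrace{X\splice\cdots\splice X}_{m}\big),
\]
as in Figure \ref{fig:step}. The cover $Y$ contains torsion at a new prime and excludes a new element of $G$, and $Z$ is there to make the degrees of the annuli match. Neither depends on $m$, so for large $m$ the density of $s_p$ drops by as little as we like.

\begin{figure}[h]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\node[draw,circle,minimum size=1.3cm] (Y) at (0,0) {$Y$};
\node[draw,circle,minimum size=1cm] (Z) at (2.4,0) {$Z$};
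\node[draw,circle] (X1) at (4.3,0) {$X$};
\node[draw,circle] (X2) at (5.9,0) {$X$};
\node (D) at (7.3,0) {$\cdots$};
\node[draw,circle] (X3) at (8.7,0) {$X$};
\draw (Y) to[bend left=25] node[above] {$d$} (Z);
\draw (Y) to[bend right=25] node[below] {$d$} (Z);
\draw (Z) -- node[above] {$1$} (X1);
\draw (X1) -- node[above] {$1$} (X2);
\draw (X2) -- (D);
\draw (D) -- (X3);
\draw (X3) to[bend left=28] node[below] {$1$} (Z);
\end{tikzpicture}
\caption{One step of the tower. Lines are reglued annuli, labelled by degree.}
\label{fig:step}
\end{figure}

Three ideas are taken from \cite{AF2}: filling most of each stage with copies of the previous one, joining mismatched pieces through a connector, and bounding the effect of one relation on $r_p$. The simplification comes from gluing only complete covers and accepting a bounded loss of torsion. This removes the normal form, the precovers and their completions, the cut-set arguments and the specially prepared torsion pieces of \cite{AF2}. The connector comes from separating one two-generator subgroup, in place of a refined form of omnipotence. Finally, one copy of $Y$ is enough, because the later stages replicate it, so there is no second chain to balance against the first.

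\section{Preliminaries}
\label{sec:prelim}

Graphs of groups are finite, with finitely generated vertex groups. Throughout, $G$ satisfies the hypotheses of the Main Theorem. These hypotheses pass to finite-index subgroups, so the next two theorems apply to every finite-index subgroup of $G$ as well.

\begin{thm}[{Wise \cite[Theorem 5.1]{Wise}, Shepherd--Woodhouse \cite[Theorem 1.2]{SW}}]
\label{thm:lerf}
The group $G$ is subgroup separable: if $S\le G$ is finitely generated and $E\subset G\setminus S$ is finite, then some finite-index subgroup contains $S$ and is disjoint from $E$.
\end{thm}

The statement in \cite{SW} is for two-ended edge groups. Finite edge groups cause no trouble: a graph of subgroup separable groups with finite edge groups is virtually a free product of subgroup separable groups, and so is subgroup separable \cite{Burns}.

\begin{thm}[{Ascari--Fruchter \cite[Theorem A and Corollary B]{AF1}}]
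\label{thm:torsion}
Every finite abelian group is a direct summand of $H^{\ab}$ for some finite-index subgroup $H\le G$.
\end{thm}

We work with finite CW complexes, and \emph{cover} always means connected finite-sheeted cover. An \emph{annulus} in a complex $X$ is an open subset $A=S^1\times(0,1)$ such that $X$ is obtained from the subcomplex $X\setminus A$ by attaching $S^1\times[0,1]$ along its boundary. Its \emph{core} is the circle $S^1\times\{\frac12\}$.

\begin{defn}
\label{def:marked}
A \emph{marked complex} $(X,A)$ is a connected finite complex $X$ with an annulus $A$ such that
\begin{enumerate}
\item $X\setminus A$ is connected, and
\item the core of $A$ represents an element of $\pi_1(X)$ that is trivial or lies in a non-abelian free subgroup.
\end{enumerate}
If $Y\to X$ is a cover, the \emph{annuli of $Y$} are the components of the preimage of $A$. The \emph{degree} of such an annulus is its degree as a cover of $A$.
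\end{defn}

\begin{lemma}
\label{lem:lift}
If $(X,A)$ is marked and $A'$ is an annulus of a cover $Y\to X$, then $(Y,A')$ is marked.
\end{lemma}

\begin{proof}
Take a loop in $X$ that crosses $A$ exactly once. Some power of it has a closed lift that crosses $A'$, and all of these crossings are in the same direction. Hence $A'$ does not separate $Y$. Condition (2) passes to covers because finite-index subgroups of non-abelian free groups are non-abelian free.
\end{proof}

\begin{lemma}
\label{lem:start}
Some finite-index subgroup of $G$ is the fundamental group of a marked complex.
\end{lemma}

\begin{proof}
The group $G$ is residually finite by Theorem \ref{thm:lerf} and, being hyperbolic, has finitely many conjugacy classes of torsion elements. We may therefore assume that $G$ is torsion-free, so that it splits with free vertex groups and cyclic edge groups. Take such a splitting with as few edges as possible. There is at least one edge, as $G$ is not free. If an edge is not a loop, its group is proper in both adjacent vertex groups, for otherwise it could be collapsed. Each non-trivial edge group lies in a non-cyclic vertex group. Otherwise $G$ would contain a Baumslag--Solitar group or a group $\langle a,b\mid a^k=b^l\rangle$ with $k,l\ge2$, which hyperbolicity forbids.

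Realize the splitting by a complex with a finite graph for each vertex and an annulus for each edge, attached by constant maps if the edge group is trivial. All these annuli, and their lifts to covers, satisfy (2). It remains to find one that does not separate. If some edge is a loop, we are done. If not, Theorem \ref{thm:lerf} gives a finite quotient of $G$ in which every edge group still has proper image in both adjacent vertex groups. In the corresponding regular cover, every vertex of the underlying graph has valence at least two. This finite graph contains a cycle, and an annulus on the cycle does not separate.
\end{proof}

\section{Splicing covers}
\label{sec:splice}

In this section we build one step of the tower.

\begin{stassumption}
$(X,A)$ is a marked complex, $H=\pi_1(X)$ is a finite-index subgroup of $G$, and the base point lies outside $A$. All degrees are measured over $(X,A)$.
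\end{stassumption}

For a prime $p$ and a finite complex $W$, possibly disconnected, put
\[
r_p(W)=\dim H_1(W;\mathbb{F}_p)-\dim H_1(W;\mathbb{Q})\qquad\text{and}\qquad s_p(W)=r_p(W)-4 .
\]
Then $r_p(W)$ is the number of cyclic summands of $\Tor_p(H_1(W;\mathbb{Z}))$. In particular, $s_p(W)\ge-4$. For connected $W$ we also write $r_p(\pi_1(W))$ and $s_p(\pi_1(W))$. \par \smallskip

Let $Y_1$ and $Y_2$ be covers of $X$, with annuli $A_1$ and $A_2$ of the same degree. The cores of $A_1$ and $A_2$ are isomorphic as covers of the core of $A$; fix an isomorphism. Cut both annuli along their cores, and use the isomorphism to glue the lower half of each to the upper half of the other. We call the result a \emph{splice} and denote it by $Y_1\splice Y_2$. The choices involved will not matter.

\begin{lemma}[Splicing]
\label{lem:splice}
The splice $Y_1\splice Y_2$ is a cover of $X$ of degree $\deg Y_1+\deg Y_2$ that contains $Y_1\setminus A_1$ and $Y_2\setminus A_2$. The degrees of its annuli, with multiplicity, are those of $Y_1$ together with those of $Y_2$. For every prime $p$,
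\[
s_p(Y_1\splice Y_2)\ge s_p(Y_1)+s_p(Y_2).
\]
\end{lemma}

\begin{proof}
The regluing respects the maps to $X$, and it replaces $A_1$ and $A_2$ by two annuli of the same degree. Each new annulus joins $Y_1\setminus A_1$ to $Y_2\setminus A_2$, and these two spaces are connected by Lemma \ref{lem:lift}. This proves everything except the inequality.

Attaching an annulus amounts to attaching a $1$-cell and then a $2$-cell. The $1$-cell does not change $r_p$. The $2$-cell lowers each of the two dimensions defining $r_p$ by $0$ or $1$, so it changes $r_p$ by at most $1$. Both $Y_1\sqcup Y_2$ and $Y_1\splice Y_2$ are obtained from $(Y_1\setminus A_1)\sqcup(Y_2\setminus A_2)$ by attaching two annuli. Hence $r_p(Y_1\splice Y_2)\ge r_p(Y_1)+r_p(Y_2)-4$, as claimed.
\end{proof}

We regard $X$ as a cover of itself, with one annulus of degree $1$. The next lemma lets us join it to any other cover.

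\begin{lemma}[Connectors]
\label{lem:connector}
Let $d$ be the degree of an annulus in some cover of $X$. Then there is a cover $Z$ of $X$ that has an annulus of degree $1$ and an annulus of degree $d$.
\end{lemma}

\begin{proof}
If $d=1$, take $Z=X$. If $d>1$, the core of $A$ represents a non-trivial element $c\in H$, which lies in a non-abelian free subgroup. In that subgroup choose a conjugate $b$ of $c$ that does not commute with $c$. Then $\{b,c\}$ is a basis of a free group, so $b,b^2,\dots,b^{d-1}\notin\langle c,b^d\rangle$. By Theorem \ref{thm:lerf}, some finite-index subgroup $L\le H$ contains $c$ and $b^d$ but none of $b,\dots,b^{d-1}$. Let $Z$ be the corresponding cover.

The degrees of the annuli of $Z$ are the cycle lengths of $c$ acting on $H/L$, which are also the cycle lengths of its conjugate $b$. The coset $L$ is fixed by $c$ and lies in a cycle of $b$ of length $d$.
\end{proof}

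\begin{prop}
\label{prop:step}
Let $q$ be a prime and let $1\ne g\in H$. There are an integer $D$ and, for every $m\ge1$, a subgroup $H_m\le H$ of index $m+D$, such that
\begin{enumerate}
\item $g\notin H_m$,
\item $s_q(H_m)\ge1$, and
\item $s_p(H_m)\ge m\cdot s_p(H)-8$ for every prime $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Represent $g$ by a loop $\gamma$ made of paths in $X\setminus A$ and of $k$ arcs that cross $A$. Splicing $k+1$ copies of $X$ gives a cover with $k+1$ annuli. By residual finiteness, its fundamental group has a finite-index subgroup that does not contain $g$. By Theorem \ref{thm:torsion}, that subgroup has a further finite-index subgroup with $r_q\ge9$. Let $(Y,y)$ be the corresponding based cover of $X$.

Thus $s_q(Y)\ge5$, the lift $\tilde\gamma$ of $\gamma$ starting at $y$ is not closed, and $Y$ has more than $k$ annuli. As $\tilde\gamma$ meets at most $k$ annuli, it misses one, say $A_Y$. Let $d$ be the degree of $A_Y$, and let $Z$ be the cover given by Lemma \ref{lem:connector}.

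Splice $m$ copies of $X$ to $Z$, one after another, along annuli of degree $1$. The resulting cover $W_m$ still has an annulus of degree $d$. Splice along this annulus and $A_Y$, and put
\[
H_m=\pi_1(Y\splice W_m,\,y).
\]
This subgroup has index $m+D$, where $D=\deg Y+\deg Z$. The path $\tilde\gamma$ lies in $Y\setminus A_Y$, so it is also a non-closed lift of $\gamma$ to $Y\splice W_m$. This proves (1). For (2) and (3), Lemma \ref{lem:splice} gives
\begin{align*}
s_q(H_m)&\ge s_q(Y)+s_q(W_m)\ge 5-4=1,\\
s_p(H_m)&\ge s_p(Y)+s_p(Z)+m\cdot s_p(X)\ge m\cdot s_p(H)-8.\qedhere
\end{align*}
\end{proof}

\section{Proof of the Main Theorem}

Since $\abs{\Tor_p(H^{\ab})}\ge p^{r_p(H)}$ and $r_p>s_p$, the Main Theorem follows from the next statement.

\begin{thm}
\label{thm:rank}
There are finite-index subgroups $G\ge G_1\ge G_2\ge\cdots$ with trivial intersection such that $\liminf_n s_p(G_n)/[G:G_n]>0$ for every prime $p$.
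\end{thm}

\begin{proof}
\textbf{Step 1: The induction hypothesis.} By Lemma \ref{lem:start}, there is a marked complex $(X_0,A_0)$ whose fundamental group $G_0$ has finite index in $G$. List the primes as $p_1,p_2,\dots$ and the non-trivial elements of $G_0$ as $g_1,g_2,\dots$. We construct marked complexes $(X_n,A_n)$, each covering the previous one, and constants $\epsilon_n>0$, so that the groups $G_n=\pi_1(X_n)$ satisfy
\begin{equation}
\label{eq:IH}
g_i\notin G_n\qquad\text{and}\qquad\frac{s_{p_i}(G_n)}{[G:G_n]}>\epsilon_i\qquad\text{for all }1\le i\le n.
\end{equation}
This will prove the theorem. For $n=0$ there is nothing to check. \par \smallskip

\noindent\textbf{Step 2: The inductive step.} Apply Proposition \ref{prop:step} to $(X_{n-1},A_{n-1})$ with $q=p_n$. Take $g=g_n$ if $g_n\in G_{n-1}$, and any non-trivial $g\in G_{n-1}$ otherwise. None of $g_1,\dots,g_n$ lies in any of the subgroups $H_m$. For each $i<n$,
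\[
\frac{s_{p_i}(H_m)}{[G:H_m]}\ge\frac{m\cdot s_{p_i}(G_{n-1})-8}{(m+D)\,[G:G_{n-1}]}\;\xrightarrow[m\to\infty]{}\;\frac{s_{p_i}(G_{n-1})}{[G:G_{n-1}]}>\epsilon_i .
\]
Fix $m$ so large that the left-hand side exceeds $\epsilon_i$ for all $i<n$, and put $G_n=H_m$. Let $X_n$ be the corresponding cover of $X_{n-1}$, marked by any of its annuli (Lemma \ref{lem:lift}). Since $s_{p_n}(G_n)\ge1$, condition \eqref{eq:IH} holds with $\epsilon_n=1/(2[G:G_n])$.
\end{proof}

\begin{rmk}
As in \cite{AF2}, the subgroups can be taken non-normal. By construction, $X_n\setminus A_n$ contains a copy of $X_{n-1}\setminus A_{n-1}$. So every $G_n$ contains a conjugate of the image of $\pi_1(X_0\setminus A_0)$ in $G_0$, and this image is non-trivial because $G_0$ is not cyclic. A normal $G_n$ would contain the image itself. Since the chain has trivial intersection, this happens for only finitely many $n$, and we may discard these terms.
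\end{rmk}

\begin{rmk}
\label{rmk:uniform}
For a finitely presented group $G$, it is well known that there is a constant $C$ such that the torsion subgroup of $H^{\ab}$ has order at most $C^{[G:H]}$ for every finite-index $H\le G$ (see \cite{AGN}). Indeed, if $G$ has $\ell$ relators of length at most $L$, then by Hadamard's inequality every minor of the second boundary map of an $N$-sheeted cover of the presentation complex has absolute value at most $L^{\ell N}$. Hence every chain of finite-index subgroups satisfies
\[
\sum_p\ \liminf_{n\to\infty}\frac{\log\abs{\Tor_p(G_n^{\ab})}}{[G:G_n]}\le\log C,
\]
and the growth rates in the Main Theorem must tend to $0$ as $p\to\infty$.
\end{rmk}

\end{document}
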